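\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem*{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{Rem}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\onabla}{\overline{\nabla}}
\newcommand{\oDelta}{\overline{\Delta}}
\DeclareMathOperator{\dv}{div}

\title{A short proof of partial regularity for the steady hyperdissipative Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct proof of E.~Chen's partial regularity theorem for suitable weak solutions of the forced steady hyperdissipative Navier--Stokes equations in $\R^5$. In place of a blowup argument and an iterated excess decay estimate, we apply H\"older's inequality at a single stopping radius.
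\end{abstract}

\section{Introduction}

The subject of this note is the singular set of solutions to the steady system
\begin{equation}\label{NS}
\begin{cases}
(-\Delta)^s u+(u\cdot\nabla)u+\nabla p=f,\\
\dv u=0
\end{cases}
\qquad\text{in }\R^n,
\end{equation}
where $s\in(1,2)$ and the dimension of main interest is $n=5$. The unknowns are the velocity $u$ and the pressure $p$, and $(-\Delta)^s$ is the Fourier multiplier $|\xi|^{2s}$. As in \cite{Chen}, the given force $f$ always satisfies $\dv f=0$. A point is \emph{regular} if $u$ is essentially bounded near it, and the remaining points form the singular set $\mc S$.

\subsection{Previous results}

For the time-dependent equations in three dimensions with $s=1$, Caffarelli--Kohn--Nirenberg \cite{CKN} proved that suitable weak solutions satisfy $\mc H^1(\mc S)=0$. Their proof is an induction on scales with test functions modelled on the backward heat kernel. Proofs by blowup were found by Lin \cite{Lin} and Ladyzhenskaya--Seregin \cite{LS}. Kukavica \cite{Ku} simplified the direct approach with the help of a Morrey space criterion of O'Leary \cite{OL}, and Albritton--Barker--Prange \cite{ABP} gave a concise proof of $\eps$-regularity based on weak-strong uniqueness in a ball. The fractional analogue $\mc H^{5-4s}(\mc S)=0$ is due to Tang--Yu \cite{TY} for $\frac34<s<1$ and to Colombo--De Lellis--Massaccesi \cite{CDM} for $1<s\le\frac54$. For $s>1$ see also Katz--Pavlovi\'c \cite{KP}, O\.za\'nski \cite{Oz}, and the refinement by Liu--Peng \cite{LP}.

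The steady problem with $s=1$ was treated by Struwe \cite{Struwe} for $n=5$ and by Dong--Strain \cite{DS} for $n=6$. Criteria at one scale were later obtained in \cite{JS,Cui,LY}. The case $s<1$ is studied in \cite{TY2,GM}. For $s>1$ the heat kernel changes sign and the usual test functions are not available. Chen \cite{Chen} settled this case for $n=5$ by combining the blowup schemes of \cite{CDM} and \cite{LS}. We know of no other proof of his theorem.

\subsection{Main results}

Our aim is a new proof of the following statement, which for $n=5$ is \cite[Theorem 1]{Chen}.

\begin{Thm}\label{main}
Suppose that $s\in(1,2)$, that $f\in L^q(\R^5)$ with $\frac{5}{2s}<q\le\infty$, and that $(u,p)$ is a suitable weak solution of \eqref{NS} in $\R^5$ (Definition \ref{suitable}). If $s<\frac76$, then $\mc H^{7-6s}(\mc S)=0$. If $s\ge\frac76$, then $\mc S=\emptyset$ and $u$ is H\"older continuous on $\R^5$.

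The same holds in $\R^n$ whenever $2s<n<6s$, with $\frac5{2s}$, $7-6s$, $\frac76$ replaced by $\frac n{2s}$, $n+2-6s$, $\frac{n+2}6$.
\end{Thm}

From now on we fix $s\in(1,2)$, $n\in(2s,6s)$ and $q\in(\frac n{2s},\infty]$; note that $n=5$ is allowed for every $s$. We put
\[
m=\frac{2n}{n-2s}>3,\qquad \gamma=2s-\frac nq>0,\qquad \beta=n+2-6s,
\]
and we measure the velocity by the averages
\[
a_k(x,r)=\Big(\fint_{B_r(x)}|u|^k\Big)^{1/k},\qquad A(x,r)=\sup_{R\ge r}a_3(x,R).
\]
Theorem \ref{main} will be deduced from a criterion at one scale, which involves neither the pressure nor derivatives of $u$.

\begin{Thm}\label{epsreg}
There is $\eps=\eps(n,s,q)>0$ with the following property. If a suitable weak solution of \eqref{NS} satisfies
\begin{equation}\label{small}
r^{2s-1}\big(A(x,r)+r^\gamma\|f\|_{L^q}\big)\le\eps
\end{equation}
for some $x\in\R^n$ and $r>0$, then $u\in C^\alpha(B_r(x))$ for every $0<\alpha<\min\{1,\gamma\}$, with norm bounded in terms of $n,s,q,\alpha,r$.
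\end{Thm}

Section \ref{prelim} contains the definitions and two elementary lemmas. Section \ref{energy} draws a reverse H\"older inequality from the energy inequality. Theorem \ref{epsreg} is proved in Section \ref{stopping} and Theorem \ref{main} in Section \ref{final}. The Appendix, which neither theorem needs, recovers the $\eps$-regularity criterion \cite[Theorem 2]{Chen}.

Our notation follows \cite{Chen}. Points of $\R^{n+1}_+=\R^n\times[0,\infty)$ are written $(x,y)$, the full gradient there is $\onabla$, and
\[
b=3-2s\in(-1,1),\qquad \oDelta_bU=\Delta_xU+y^{-b}\partial_y(y^b\partial_yU),\qquad \|U\|_b^2=\int_{\R^{n+1}_+}y^b|U|^2 .
\]
We write $B_r=B_r(0)$ and $B_r^+(x)=B_r(x)\times[0,r)$. For a kernel $H$ on $\R^n$ and $t>0$ we set $H_t=t^{-n}H(\cdot/t)$. Repeated vector indices are summed. Constants $C$ depend only on $n,s,q$.

We end the introduction by describing the argument and its sources. For $r\le1$, and leaving out the force, the energy inequality and the equation give respectively
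\[
a_m(x,r)\le C\big(A(x,r)+A(x,r)^{3/2}\big),\qquad a_1(x,r)\le C\big(A(x,1)+A(x,r)^2\big).
\]
Suppose that $A(x,1)$ is of order $\delta^2$, and decrease $r$ until $a_3(x,r)$ first reaches $\delta$. At that radius $a_m\le C\delta$ and $a_1\le C\delta^2$. Since $1<3<m$, this contradicts H\"older's inequality when $\delta$ is small. So the averages of $u$ stay below $\delta$ at all scales. The table shows what this replaces.

\begin{center}
{\small\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{3.7cm}|p{6.7cm}|p{4.3cm}|}
\hline
Step & In \cite{Chen} & Here\\ \hline
Local energy bound & energy inequality with drift, hole filling & one test function\\ \hline
Gain of smallness & blowup, compactness, $C^1$ estimates for a linear nonlocal system & the bound for $a_1$\\ \hline
Passage to all scales & iteration of excess decay & one stopping radius\\ \hline
Smallness off a null set & a second extension, four decay lemmas & one Riesz potential bound\\ \hline
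\end{tabular}}
\end{center}

The ingredients are not new. Lemma \ref{ext} and Proposition \ref{RH} are condensed versions of the extension and local energy estimates of \cite[Lemmas 3.2--3.4 and 4.4]{CDM}, which are also used in \cite{Chen}; we prove them in full. Splitting the pressure, and carrying a bound on averages from large to small scales, go back at least to \cite{CKN}. The integral form of the equation is used for local regularity in \cite{OL,Ku}, and frequency decompositions with a first-failure argument appear in \cite{KP,Oz}. Section \ref{final} is classical potential theory. What is new, to our knowledge, is the way in which the two estimates above are combined. Beyond basic real analysis we quote only the Hardy--Littlewood--Sobolev and Calder\'on--Zygmund inequalities, and the identity \eqref{yang} on which the definition of a suitable weak solution rests.

\section{Suitable weak solutions and two preliminary lemmas}\label{prelim}

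\subsection{The extension for $(-\Delta)^s$}

Let $\dot H^s$ be the completion of $C_0^\infty(\R^n)$ in the norm $\|(-\Delta)^{s/2}u\|_{L^2}$. The inverse of $(-\Delta)^{s/2}$ is convolution with a multiple of $|x|^{s-n}$, and it is bounded from $L^2$ to $L^m$ by the Hardy--Littlewood--Sobolev inequality \cite[Chapter V]{Stein}. Hence $\dot H^s$ embeds in $L^m$. In particular $A(x,r)$ is finite for $u\in\dot H^s$.

Let $P$ be the multiple of $(1+|x|^2)^{-(n+2s)/2}$ with integral $1$, and define
\begin{equation}\label{poisson}
u^*(x,y)=(P_y*u)(x)=\int_{\R^n}P(z)\,u(x-yz)\,dz .
\end{equation}

\begin{theorem}[Yang \cite{Yang}; see {\cite[Theorem 2.3 and Remark 2.4]{CDM}}]
There is a constant $c_{n,s}>0$ such that
\begin{equation}\label{yang}
c_{n,s}\|\oDelta_bu^*\|_b^2=\|u\|_{\dot H^s}^2\qquad\text{for all }u\in\dot H^s.
\end{equation}
\end{theorem}

The identity is stated in \cite{CDM} for $u\in H^s$. It extends to $\dot H^s$ by density, because convergence of $u$ in $L^m$ implies pointwise convergence of $u^*$ and all its derivatives in $\{y>0\}$.

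\subsection{Suitable weak solutions}

\begin{Def}[\cite{Chen}]\label{suitable}
A distributional solution $(u,p)\in\dot H^s\times L^{m/2}$ of \eqref{NS} is a suitable weak solution if
\begin{equation}\label{LEI}
\begin{split}
c_{n,s}\int_{\R^{n+1}_+}y^b|\oDelta_bu^*|^2\Phi\le{}&\int_{\R^n}\Big(\frac{|u|^2}2+p\Big)u\cdot\nabla\varphi+\int_{\R^n}f\cdot u\,\varphi\\
&-c_{n,s}\int_{\R^{n+1}_+}y^b\,\oDelta_bu_i^*\big(2\onabla u_i^*\cdot\onabla\Phi+u_i^*\oDelta_b\Phi\big)
\end{split}
\end{equation}
for every nonnegative $\Phi\in C_0^\infty(\R^{n+1}_+)$ with $\partial_y\Phi(\cdot,0)=0$, where $\varphi=\Phi(\cdot,0)$.
\end{Def}

This class is invariant under translations and under the scaling
\begin{equation}\label{scaling}
u\mapsto r^{2s-1}u(r\,\cdot),\qquad p\mapsto r^{4s-2}p(r\,\cdot),\qquad f\mapsto r^{4s-1}f(r\,\cdot).
\end{equation}
Indeed, if $\Phi$ is replaced by $\Phi(r\,\cdot)$, every term in \eqref{LEI} is multiplied by $r^{-\beta}$. The norm $\|f\|_{L^q}$ is multiplied by $r^{2s-1+\gamma}$.

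Let $\mc R_k$ be the Riesz transforms. By the Calder\'on--Zygmund theorem \cite[Chapters II--III]{Stein}, $\mc R_k\mc R_l$ is bounded on $L^\sigma$ for $1<\sigma<\infty$, and away from the origin its kernel is smooth and homogeneous of degree $-n$. The divergence of \eqref{NS} reads $-\Delta p=\partial_k\partial_l(u_ku_l)$. Since a harmonic function in $L^{m/2}$ vanishes, it follows that
\begin{equation}\label{pressure}
p=\mc R_k\mc R_l(u_ku_l).
\end{equation}

\subsection{Kernel and extension estimates}

All the nonlocal terms below have kernels dominated by dilates of $h(x)=(1+|x|)^{-n-1}$. The first lemma therefore handles them all.

\begin{Lem}\label{tail}
Let $u\in\dot H^s$, $k\in\{1,2\}$, $x\in\R^n$ and $r,t>0$. Then
\[
(h_t*|u|^k)(x)\le CA(x,t)^k,\qquad \fint_{B_r(x)}h_t*|u|^k\le CA(x,\max\{r,t\})^k.
\]
\end{Lem}

\begin{proof}
Let $\chi=|B_1|^{-1}\mathbf 1_{B_1}$, so that $(\chi_R*|u|^k)(x)\le a_3(x,R)^k$. The function $\chi_r*\chi_\rho$ vanishes outside $B_{r+\rho}$ and is at most $|B_{\max\{r,\rho\}}|^{-1}$, so $\chi_r*\chi_\rho\le2^n\chi_{r+\rho}$. Bounding $h$ on dyadic annuli, we get
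\[
h_t\le C\sum_{j\ge0}2^{-j}\chi_{2^jt},\qquad\text{and hence}\qquad \chi_r*h_t\le C\sum_{j\ge0}2^{-j}\chi_{r+2^jt}.
\]
Convolve both inequalities with $|u|^k$ and evaluate at $x$.
\end{proof}

Fix a radial function $\zeta\in C_0^\infty(\R^{n+1})$ with $0\le\zeta\le1$, equal to $1$ on the unit ball and supported in the open ball of radius $2$. Since $\zeta$ is even in $y$, we have $\partial_y\zeta=O(y)$, so $\oDelta_b\zeta$ is bounded. Put $\eta=\zeta(\cdot,0)$ and
\[
X=\|\zeta^2\oDelta_bu^*\|_b,\qquad Y=\|\zeta\onabla u^*\|_b,\qquad Z=\|\mathbf 1_{B_2^+}u^*\|_b .
\]

\begin{Lem}\label{ext}
For $u\in\dot H^s$ the quantities $X$ and $Z$ are finite, and
\[
Y^2\le C(XZ+Z^2),\qquad \|\eta^2u\|_{L^m}\le C(X+Z).
\]
\end{Lem}

\begin{proof}
By \eqref{yang} and the bound $\|u^*(\cdot,y)\|_{L^m}\le\|u\|_{L^m}$, both $X$ and $Z$ are continuous seminorms on $\dot H^s$. By density and Fatou's lemma we may thus assume $u\in C_0^\infty$. The kernel $P$ is even, and it has finite second moments because $s>1$. So the integral in \eqref{poisson} is a $C^2$ function on $\R^{n+1}$ which is even in $y$. In particular $y^b\partial_yu^*=O(y^{1+b})$, and the integrations by parts below have no boundary terms. The first inequality follows from
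\[
Y^2=-\int_{\R^{n+1}_+}y^bu_i^*\big(\zeta^2\oDelta_bu_i^*+2\zeta\onabla\zeta\cdot\onabla u_i^*\big)\le XZ+CYZ .
\]

Consequently $V=\zeta^2u^*$ satisfies $\|\oDelta_bV\|_b\le C(X+Y+Z)\le C(X+Z)$. For the second inequality it now suffices to show that $\|V(\cdot,0)\|_{\dot H^s}\le C\|\oDelta_bV\|_b$. Take the Fourier transform in $x$, fix $\xi\ne0$, and let $v(y)=\widehat V(\xi,y)$. Since $b<1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{oned}
|v(0)|^2\le2|v(y)|^2+Cy^{1-b}\int_0^yt^b|v'(t)|^2\,dt .
\end{equation}
Multiplying by $|\xi|^4y^b$ and integrating over $0<y<1/|\xi|$, we find
\[
|\xi|^{2s}|v(0)|^2\le C\int_0^\infty y^b\big(|\xi|^4|v|^2+2|\xi|^2|v'|^2\big)\,dy\le C\int_0^\infty y^b\big|y^{-b}(y^bv')'-|\xi|^2v\big|^2\,dy .
\]
To check the last step, expand the square and integrate the cross term by parts. Integration in $\xi$ finishes the proof.
\end{proof}

\section{A reverse H\"older inequality}\label{energy}

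This section contains our only use of the energy inequality.

\begin{Prop}\label{RH}
Every suitable weak solution satisfies, for all $x\in\R^n$ and $r>0$,
\[
a_m(x,r)\le C\big(A(x,r)+r^{s-\frac12}A(x,r)^{3/2}+r^\gamma\|f\|_{L^q}\big).
\]
\end{Prop}

\begin{proof}
By translation and \eqref{scaling} we may take $x=0$ and $r=1$. Write $A=A(0,1)$.

Using \eqref{pressure}, split $p=p_1+p_2$ with $p_1=\mc R_k\mc R_l(\mathbf 1_{B_4}u_ku_l)$. Then $\|p_1\|_{L^{3/2}}\le CA^2$. By Lemma \ref{tail},
\[
\sup_{B_2}|\nabla p_2|\le C\int_{|z|\ge4}\frac{|u(z)|^2}{|z|^{n+1}}\,dz\le CA^2 .
\]
Hence $\|p-p_2(0)\|_{L^{3/2}(B_2)}\le CA^2$. Next, Jensen's inequality gives $|u^*(\cdot,y)|^2\le P_y*|u|^2\le Ch_y*|u|^2$. So by Lemma \ref{tail} again,
\[
Z^2\le C\int_0^2y^b\int_{B_2}h_y*|u|^2\,dx\,dy\le CA^2 .
\]

Now take $\Phi=\zeta^4$ in \eqref{LEI}, so that $|\onabla\Phi|\le C\zeta^3$ and $|\oDelta_b\Phi|\le C\zeta^2$. Since $\dv u=0$, we may replace $p$ by $p-p_2(0)$. The force term is estimated by H\"older's inequality on $B_2$, which applies because $\frac1q+\frac1m<\frac12+\frac sn<1$. Together with Lemma \ref{ext} this gives
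\begin{align*}
X^2&\le C\big(A^3+\|f\|_{L^q}\|\eta^2u\|_{L^m}+XY+XZ\big)\\
&\le C\big(A^3+\|f\|_{L^q}(X+A)+X^{3/2}A^{1/2}+XA\big).
\end{align*}
As $X$ is finite, Young's inequality yields $X\le C(A+A^{3/2}+\|f\|_{L^q})$. Finally $a_m(0,1)\le C(X+Z)$ by Lemma \ref{ext}.
\end{proof}

\section{Proof of Theorem \ref{epsreg}}\label{stopping}

\subsection{An estimate for the mean of $|u|$}

We first show that the scales below $1$ contribute only quadratically to $a_1$.

\begin{Prop}\label{mean}
Every suitable weak solution satisfies, for all $x\in\R^n$ and $r>0$,
\[
a_1(x,r)\le C\big(A(x,1)+A(x,r)^2+\|f\|_{L^q}\big).
\]
\end{Prop}

\begin{proof}
Fix a Schwartz function $\omega$ with integral $1$ whose Fourier transform has compact support and is constant near the origin. Let $\psi=\omega_{1/2}-\omega$. Then, with convergence in $L^m$,
\begin{equation}\label{LP}
u=\omega*u+\sum_{j\ge0}\psi_{2^{-j}}*u .
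\end{equation}
Since $\widehat\psi\in C_0^\infty(\R^n\setminus\{0\})$, the kernels $G=(-\Delta)^{-s}\psi$ and $K^{ikl}=\delta_{ik}\partial_lG+\partial_i\mc R_k\mc R_lG$ are Schwartz functions. Convolving \eqref{NS} with $t^{2s}G_t$ and using \eqref{pressure}, we obtain
\[
\psi_t*u_i=t^{2s}G_t*f_i-t^{2s-1}K^{ikl}_t*(u_ku_l).
\]
A Schwartz function and its gradient are bounded by a multiple of $h$. Also $t^{2s}h_t*|f|\le Ct^\gamma\|f\|_{L^q}$ by H\"older's inequality. Therefore, everywhere in $\R^n$,
\begin{equation}\label{pieces}
\begin{aligned}
|\omega*u|+|\nabla(\omega*u)|&\le Ch*|u|,\\
|\psi_t*u|+t|\nabla(\psi_t*u)|&\le Ct^{2s-1}h_t*|u|^2+Ct^\gamma\|f\|_{L^q}.
\end{aligned}
\end{equation}
By Lemma \ref{tail}, the averages of the right-hand sides over $B_r(x)$ are at most $CA(x,1)$ and $Ct^{2s-1}A(x,r)^2+Ct^\gamma\|f\|_{L^q}$ respectively. Sum over $t=2^{-j}$.
\end{proof}

\subsection{The stopping radius}

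\begin{proof}[Proof of Theorem \ref{epsreg}]
Let $\eps=\delta^2$, where $0<\delta<2^{-n/3}$ will be chosen below. After translation and scaling the ball in \eqref{small} is $B_1$, and $A(0,1)+\|f\|_{L^q}\le\delta^2$. Fix $x\in B_1$. Since $B_R(x)\subseteq B_{2R}$ for $R\ge1$, we have $A(x,1)\le2^{n/3}\delta^2<\delta$. We claim that
\begin{equation}\label{claim}
a_3(x,r)<\delta\qquad\text{for all }r>0 .
\end{equation}
Suppose not. As $a_3(x,\cdot)$ is continuous, there is a largest $r$ for which the inequality fails, and it satisfies $r<1$ and $a_3(x,r)=A(x,r)=\delta$. Propositions \ref{RH} and \ref{mean} give
\[
a_m(x,r)\le C\delta,\qquad a_1(x,r)\le C\delta^2 .
\]
Because $m>3$, there is $\theta\in(0,1)$ with $\frac13=\theta+\frac{1-\theta}m$. By H\"older's inequality,
\[
\delta=a_3(x,r)\le a_1(x,r)^\theta a_m(x,r)^{1-\theta}\le C\delta^{1+\theta}.
\]
This is false if $\delta=\delta(n,s,q)$ is small enough, which proves \eqref{claim}.

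Let $\mu=\min\{1,\gamma\}$. Inserting \eqref{claim} and the first bound of Lemma \ref{tail} into \eqref{pieces}, we get $\|\omega*u\|_{C^1(B_1)}\le C$ and
\[
|\psi_t*u|+t|\nabla(\psi_t*u)|\le Ct^\mu\quad\text{in }B_1,\qquad 0<t\le1 .
\]
Hence $\|\psi_t*u\|_{C^\alpha(B_1)}\le Ct^{\mu-\alpha}$, and the series \eqref{LP} converges in $C^\alpha(B_1)$ for $0<\alpha<\mu$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}

It remains to find the points at which \eqref{small} holds. This is a question about functions in $\dot H^s$, and the equation plays no part in it. Put
\[
g=(-\Delta)^{s/2}u\in L^2,\qquad e(x,r)=r^{-\beta/2}\|g\|_{L^2(B_r(x))}.
\]

\begin{Lem}\label{riesz}
For $u\in\dot H^s$, $x\in\R^n$ and $0<r<r_0$,
\[
r^{2s-1}A(x,r)\le C\sup_{\rho\le r_0}e(x,\rho)+Cr^{2s-1}r_0^{s-\frac n2}\|g\|_{L^2}.
\]
\end{Lem}

\begin{proof}
Take $x=0$ and $R\ge r$. Recall that $u$ is a multiple of $|\cdot|^{s-n}*g$. Split $g$ into its parts on $B_{2R}$ and on the annuli $B_{2^jR}\setminus B_{2^{j-1}R}$, $j\ge2$. We bound the potential of the first part in $L^m$ by the Hardy--Littlewood--Sobolev inequality, and those of the others pointwise on $B_R$ by the Cauchy--Schwarz inequality. Since $\frac nm=\frac n2-s$, the result is
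\[
a_3(0,R)\le a_m(0,R)\le C\sum_{j\ge1}(2^jR)^{s-\frac n2}\|g\|_{L^2(B_{2^jR})}\le C\int_r^\infty\rho^{s-\frac n2-1}\|g\|_{L^2(B_\rho)}\,d\rho .
\]
The right-hand side does not depend on $R$, so it bounds $A(0,r)$. The integrand equals $\rho^{-2s}e(0,\rho)$, and it is also at most $\rho^{s-\frac n2-1}\|g\|_{L^2}$. Use the first expression for $\rho\le r_0$ and the second for $\rho>r_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $\beta\le0$, which for $n=5$ means $s\ge\frac76$. Since $g\in L^2$, we have $e(x,\rho)\to0$ as $\rho\to0$, uniformly in $x$. Choosing $r_0$ and then $r$ small in Lemma \ref{riesz}, we obtain \eqref{small} at every point with the same radius. By Theorem \ref{epsreg}, $u$ is bounded and H\"older continuous on $\R^n$.

Now let $\beta>0$. By Lemma \ref{riesz} and Theorem \ref{epsreg} there is $\kappa>0$ such that $\limsup_{r\to0}e(x,r)^2>\kappa$ for all $x\in\mc S$. We finish with the usual covering argument, as in \cite[Section 6]{CKN}. Given $\tau>0$, the Vitali lemma provides countably many disjoint balls $B_{r_i}(x_i)$ with $r_i<\tau$ and $e(x_i,r_i)^2>\kappa$, such that the balls $B_{5r_i}(x_i)$ cover $\mc S$. The union $U_\tau$ of the disjoint balls satisfies
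\[
\kappa\sum_ir_i^\beta\le\int_{U_\tau}|g|^2,\qquad |U_\tau|\le C\tau^{n-\beta}\sum_ir_i^\beta\le C\kappa^{-1}\tau^{6s-2}\|g\|_{L^2}^2 .
\]
As $\tau\to0$ the second inequality gives $|U_\tau|\to0$, and then the first gives $\sum_ir_i^\beta\to0$. Thus $\mc H^\beta(\mc S)=0$.
\end{proof}

\begin{Rem}
The size of the force entered only through the estimate of $\int f\cdot u\,\eta^4$ in Proposition \ref{RH} and of $h_t*|f|$ in Proposition \ref{mean}. Both estimates remain valid if $\|f\|_{L^q}$ is replaced by the Morrey norm $\sup_{x,R}R^{2s-\gamma}\big(\fint_{B_R(x)}|f|^2\big)^{1/2}$ with $0<\gamma\le2s$, which scales in the same way. So Theorems \ref{main} and \ref{epsreg} also hold for the Morrey class of forces considered in \cite[Section 2.2]{Chen}.
\end{Rem}

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Here we check that Theorem \ref{epsreg} implies \cite[Theorem 2]{Chen}. Let $n=5$, and let $W=(\nabla u)^\flat$ be the Caffarelli--Silvestre extension \cite{CS} of $\nabla u\in\dot H^{s-1}$. We need only that $W$ is smooth for $y>0$ and that $W(\cdot,y)\to\nabla u$ almost everywhere as $y\to0$. Set
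\[
\mc E(x,r)=r^{6s-7}\int_{B_r^+(x)}y^b|\onabla W|^2 .
\]

\begin{Cor}
There is $\eps'=\eps'(s,q)>0$ such that a suitable weak solution in $\R^5$ with $f\in L^q$ is H\"older continuous near every point $x$ at which $\limsup_{r\to0}\mc E(x,r)<\eps'$.
\end{Cor}

\begin{proof}
Take $x=0$ and write $(v)_r=\fint_{B_r}v$. For $k\ge1$, $\lambda\ge1$ and $v\in L^k_{\mathrm{loc}}$,
\begin{equation}\label{tele}
\limsup_{r\to0}r^\lambda\Big(\fint_{B_r}|v|^k\Big)^{1/k}\le C\limsup_{r\to0}r^\lambda\Big(\fint_{B_r}|v-(v)_r|^k\Big)^{1/k}.
\end{equation}
This follows by summing $|(v)_{\rho/2}-(v)_\rho|\le2^5\fint_{B_\rho}|v-(v)_\rho|$ over $\rho=2r,4r,\dots$ up to a small fixed radius.

Let $D=B_1\times(\frac12,1)$ and $c=\fint_DW$. Apply \eqref{oned} to $W(z,\cdot)-c$, integrate over $(z,y)\in D$, and use the Poincar\'e inequality in $D$. This gives $\int_{B_1}|\nabla u-c|^2\le C\mc E(0,1)$, and by scaling
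\[
r^{4s}\fint_{B_r}|\nabla u-(\nabla u)_r|^2\le C\mc E(0,r).
\]
Moreover, since $3<\frac{10}3$, the Sobolev--Poincar\'e inequality gives
\[
r^{2s-1}\Big(\fint_{B_r}|u-(u)_r|^3\Big)^{1/3}\le Cr^{2s}\Big(\fint_{B_r}|\nabla u|^2\Big)^{1/2}.
\]
Using \eqref{tele} with $(v,k,\lambda)=(\nabla u,2,2s)$ and then with $(u,3,2s-1)$, we conclude that $\limsup_{r\to0}r^{2s-1}a_3(0,r)\le C\sqrt{\eps'}$. Finally, for $r<r_0$,
\[
r^{2s-1}A(0,r)\le\sup_{R\le r_0}R^{2s-1}a_3(0,R)+r^{2s-1}A(0,r_0).
\]
So \eqref{small} holds if $\eps'$, $r_0$ and $r$ are chosen small, in this order.
\end{proof}

\end{document}
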